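\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Pad}{\mathrm{Pad}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PiTwo}{\Pi_2^{\mathrm P}}
\newcommand{\ThetaTwo}{\Theta_2^{\mathrm P}}
\newcommand{\Lic}{\mathsf{Lic}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Pay}{\mathsf{Pay}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\Imp}{\mathsf{Imp}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Restarts}{\textit{restarts}}

\title{The complexity of quantified constraints:\\ a dichotomy for all algebras and none for finite languages}
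\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carvalho, Martin and Zhuk proved that, for a finite idempotent algebra $\A$, the problem $\QCSP(\Inv(\A))$ is in NP when $\A$ has polynomially generated powers and is co-NP-hard otherwise. Their theorem assumes idempotency, and it uses an infinite, succinctly encoded constraint language. We remove the first restriction.

We then show that the second cannot be removed, wherever the boundary is drawn: the statement that every finite-language QCSP is in NP or co-NP-hard is equivalent to NP $=$ co-NP. On one fixed finite domain, finite languages with constants express unsatisfiability with a prescribed amount of padding. Hence, if P $\neq$ NP, they give infinitely many co-NP-intermediate degrees, and their tractability is undecidable. Of the six dichotomies proposed by Zhuk in 2024, we prove one and refute the other five, unless the polynomial hierarchy collapses.
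\end{abstract}

\section{Introduction}

The \emph{quantified constraint satisfaction problem} $\QCSP(\B)$ asks whether a sentence built with $\forall$, $\exists$, $\wedge$ and $=$ holds in a fixed finite-domain constraint language $\B$. Without $\forall$ one obtains the CSP, which for finite languages is in P or NP-complete by the theorem of Bulatov and Zhuk \cite{Bulatov,ZhukCSP}. Chen \cite{Meditations} proposed that the QCSP is governed by the \emph{polynomially generated powers} property (PGP) of the polymorphism algebra.

Carvalho, Martin and Zhuk \cite{CMZ} proved a form of this proposal, which they called the Revised Chen Conjecture. For a finite \emph{idempotent} algebra $\A$, they showed that $\QCSP(\Inv(\A))$ is in NP if $\A$ has the PGP and is co-NP-hard if not. Here $\Inv(\A)$ is the infinite language of all invariant relations, each given in the input by a quantifier-free formula. Our first result dispenses with idempotency.

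\begin{theorem}\label{thm:all}
Let $\A$ be any finite algebra. If $\A$ has the PGP, then $\QCSP(\Inv(\A))$ is in NP. If not, it is co-NP-hard, already for universal sentences with one atom whose relation is given in disjunctive normal form.
\end{theorem}

One would most like such a dichotomy for \emph{finite} languages. Zhuk and Martin \cite{Monsters} showed that the PGP cannot be the boundary there. Still, the dichotomy itself survived: on three elements with constants, they found every QCSP to be in P or complete for NP, co-NP or Pspace. On larger domains they added the classes DP and $\ThetaTwo$. Zhuk \cite{ZhukPi2} added $\PiTwo$ and proved that every QCSP is in $\PiTwo$ or is Pspace-complete. He suggested that these seven classes may be the only ones, and divided the matter as follows.

\begin{question}[{\cite[Section 2.2]{ZhukPi2}}]
Is $\QCSP(\B)$, for a finite language $\B$, always
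\begin{itemize}
\item[(Q1)] $\PiTwo$-hard or in $\ThetaTwo$?
\item[(Q2)] $\ThetaTwo$-hard or in DP?
\item[(Q3)] DP-hard or in NP $\cup$ co-NP?
\item[(Q4)] NP-hard or in co-NP?
\item[(Q5)] co-NP-hard or in NP?
\item[(Q6)] NP-hard, co-NP-hard or in P?
\end{itemize}
\end{question}

Thus (Q5) is the dichotomy of Theorem~\ref{thm:all} for finite languages, with the boundary left free. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a finite set $D$ for which the following hold. All the languages are finite, have domain $D$ and contain all constants.
\begin{itemize}
\item[(a)] If NP $\neq$ co-NP, some $\QCSP(\B)$ is in co-NP, is not in NP, and is not co-NP-hard even under Turing reductions.
\item[(b)] If P $\neq$ NP, there is an infinite sequence of problems $\QCSP(\B)$ in co-NP with strictly decreasing polynomial-time Turing degrees. None is in P, and none is NP-hard or co-NP-hard under Turing reductions.
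\item[(c)] From a Turing machine one can compute a language $\B$ such that $\QCSP(\B)$ is in P if the machine halts and is co-NP-complete if it does not.
\item[(d)] If $\ThetaTwo\neq\PiTwo$, some $\QCSP(\B)$ is neither in $\ThetaTwo$ nor co-NP-hard under many-one reductions.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:six}
Read hardness as many-one hardness. Then (Q4) is true, (Q5) is equivalent to NP $=$ co-NP, (Q6) is equivalent to P $=$ NP, and (Q1) is equivalent to $\ThetaTwo=\PiTwo$. If $\ThetaTwo\neq\PiTwo$, then (Q2) and (Q3) are also false.
\end{corollary}

\subsection{Finite languages and padding}

Theorem~\ref{thm:main} comes from an unconditional statement. Call $h:\mathbb N\to\mathbb N$ \emph{admissible} if it is non-decreasing, $h(d)\le 2^d$, and the binary expansion of $h(d)$ is computable from $1^d$ in logarithmic space. Put $\pi_h(0)=1$ and, for $N\ge1$,
\[
\pi_h(N)=\sum_{j\le h(d)}\binom Nj,\qquad\text{where } d=\lceil\log_2N\rceil+1 .
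\]
The problem $\Pad_h$ takes a pair $(\varphi,1^n)$, where $\varphi$ is an instance of monotone not-all-equal $3$-satisfiability (3NAESAT) with $N$ variables. It asks whether $n\ge\pi_h(N)$ and $\varphi$ is unsatisfiable. This is co-NP-complete when $h$ is bounded. It is in P when $h(d)=2^d$ for all large $d$, since then $\pi_h(N)=2^N$ for all large $N$.

\begin{theorem}\label{thm:pad}
There is a finite set $D$ such that, from a logarithmic-space transducer for an admissible $h$, one can compute a finite language $\B_h$ on $D$, with all constants, having the following properties. The problem $\Pad_h$ many-one reduces to $\QCSP(\B_h)$, and $\QCSP(\B_h)$ conjunctively reduces to $\Pad_h$.
\end{theorem}

For example, $h(d)=2^{\lfloor d/2\rfloor}$ gives $2^{\sqrt N}\le\pi_h(N)\le(N+1)^{2\sqrt N}$. The corresponding QCSP is solvable in time $n^{O(\log n)}$, and is not in P under the Exponential Time Hypothesis.

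The difficulty is that a constraint language must make every sentence, however it is put together, pay for its hard part. We arrange that a sentence describes a circuit whose inputs are the universal variables. Nearly all its demands are identities that can be checked in polynomial time. It may also demand that a 3NAESAT instance on a set $U$ of variables be unsatisfiable, but only if it contains a subcircuit that we call a \emph{licence} for $U$. The identities force a licence to simulate a Turing machine on $d=\lceil\log_2|U|\rceil+1$ cells. The simulation in turn forces it to have a separate gate for every subset of $U$ of size at most $h(d)$.

\subsection{Related work}

The journal version \cite{CMMZ} of \cite{CMZ} retains idempotency. For finite languages without constants, NP-membership under the PGP is due to Zhuk \cite{ZhukPGP}, following \cite{ChenPGP,LICS2015}. We include a short variant of that argument; the new half of Theorem~\ref{thm:all} is the hardness.

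Two of our gadgets have precursors. Gates that are switched off by a special element appear in the co-NP-complete language of \cite{Monsters}. The additional relations of Appendix~B are modelled on the $\PiTwo$-complete language of \cite{ZhukPi2}. Our lists are decision lists in the sense of Rivest \cite{Rivest}, and restarting a simulation after a loss recalls the theory of lossy machines \cite{Mayr}. The diagonalisation is Ladner's \cite{Ladner}; carrying it out with padding is an idea of Impagliazzo (see \cite{DF}).

Intermediate problems are known for CSPs on infinite domains \cite{BG}. Closest in spirit to our work, Idziak, Kawa{\l}ek and Krzaczkowski \cite{IKK} obtain intermediate circuit problems over finite algebras from the cost of expressing long conjunctions. They assume both the Exponential Time Hypothesis and a conjectured lower bound for modular circuits. The size lower bound that we need is proved outright, as Theorem~\ref{thm:cost}.

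\section{Preliminaries}

Domains are finite with at least two elements, operations have positive arity, and logarithms are binary. A language \emph{contains all constants} if it contains every singleton unary relation. Sentences are prenex, and we view them as games between the players Universal and Existential. An instance of 3NAESAT is a conjunction of clauses $\mathrm{NAE}(x,y,z)$ whose arguments are variables or the constants $0,1$.

All reductions run in polynomial time, and hardness is many-one unless we say otherwise. A \emph{conjunctive} reduction produces a list of queries and accepts exactly when all are yes-instances. The classes P, NP and co-NP are closed under conjunctive reductions.

Relations of $\Inv(\A)$ are encoded, as in \cite{CMZ}, by quantifier-free formulas over equality and constants. We write $\langle E\rangle$ for the subalgebra generated by $E$. The algebra $\A$ has the PGP if $\A^n$ has a generating set of size polynomial in $n$. A \emph{switch} of a tuple $(a_1,\dots,a_n)$ is an index $i$ with $a_i\ne a_{i+1}$. We call $\A$ \emph{switchable} if, for some $k$, every $\A^n$ is generated by its tuples with at most $k$ switches.

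Besides the CSP dichotomy theorem, we use the following results.

\begin{theorem}[{\cite[Lemmas 4 and 5, Theorem 7]{ZhukGap}}]\label{thm:gap}
A finite algebra $\A$ has the PGP if and only if it is switchable. If it is not switchable, then $\Inv(\A)$ has relations of arbitrarily large arity that are not full but contain every tuple with two equal neighbouring entries.
\end{theorem}

\begin{theorem}[\cite{DRS}]\label{thm:drs}
For every fixed $q\ge2$, it is NP-hard to distinguish $2$-colourable $3$-uniform hypergraphs from those that are not $q$-colourable.
\end{theorem}

\begin{theorem}[{\cite[Theorems 3 and 4]{ZhukPi2}}]\label{thm:zhuk}
Let $\B$ be a finite language on $A$ with $\QCSP(\B)$ not Pspace-hard. Every false instance $\exists y_0\forall x_1\exists y_1\cdots\forall x_n\exists y_n\,\Psi$ has a set $S\subseteq A^n$, of size bounded by a fixed polynomial in $n$, such that it stays false when $\Psi$ is replaced by $(x_1,\dots,x_n)\in S\to\Psi$. In particular, $\QCSP(\B)\in\PiTwo$.
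\end{theorem}

\section{The Revised Chen Conjecture without idempotency}

In this section $A=\{1,\dots,q\}$ and $e=(1,\dots,q)$. Theorem~\ref{thm:all} follows from Theorem~\ref{thm:gap} and the two propositions below.

\subsection{NP-membership}

\begin{proposition}
If $\A$ is switchable, then $\QCSP(\Inv(\A))$ is in NP.
\end{proposition}
\begin{proof}
Let $k$ witness switchability, and let $\Phi$ have universal variables $x_1,\dots,x_n$. To a matrix $s\in A^{n\times q}$, listed row by row, attach the following variant of the game. At $x_i$, Universal announces an index $j\le q$, and $x_i$ receives the value $s_{i,j}$. The moves of Existential are functions of the indices announced so far. Let $R$ be the set of matrices for which she wins. Applying an operation of $\A$ pointwise to winning strategies shows that $R$ is invariant.

If $\Phi$ is true, then $R$ is full. Conversely, if $R$ contains the matrix with all rows equal to $e$, then $\Phi$ is true. Hence $\Phi$ is true exactly when $R$ contains the polynomially many matrices with at most $k$ switches. Such a matrix has at most $k$ non-constant rows, and the indices announced in the other rows may be ignored. A winning strategy for it is therefore described by at most $q^k$ assignments, which can be guessed and checked.
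\end{proof}

\subsection{co-NP-hardness}

The proof in \cite{CMZ} uses an explicit family of invariant relations that is supplied by idempotency. We instead take generated subalgebras and show that, after repeating coordinates, they have short descriptions. Let $E_m$ be the set of tuples $(z,t_1,\dots,t_m)\in A^q\times(A^3)^m$ in which some triple $t_i$ is constant. The first step adapts the proof of \cite[Lemma 6]{ZhukGap}.

\begin{lemma}\label{lem:pair}
If $\A$ is not switchable, there are $a\ne b$ such that $(e,t_1,\dots,t_m)\notin\langle E_m\rangle$ for all $m\ge1$ and all non-constant $t_1,\dots,t_m\in\{a,b\}^3$.
\end{lemma}
\begin{proof}
Take the relations of Theorem~\ref{thm:gap} and choose a tuple outside each. Cut these tuples into disjoint pairs of neighbouring entries. Some pair $(a,b)$, necessarily with $a\neq b$, occurs arbitrarily often within a single tuple.

Given $t_1,\dots,t_m$, take one of the relations $R$ whose chosen tuple $v\notin R$ has at least $m$ such occurrences. Define a homomorphism from $\A^{q+3m}$ to the power containing $R$ by copying coordinates. For $j\le m$, the $j$th occurrence copies two coordinates of the $j$th triple at which $t_j$ has $a$ and $b$, respectively. Any other position, at which $v$ has the value $i$, copies $z_i$. This map sends $E_m$, and hence $\langle E_m\rangle$, into $R$. It sends $(e,t_1,\dots,t_m)$ to $v$.
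\end{proof}

\begin{lemma}\label{lem:dnf}
There is $M\ge1$ such that the invariant relations
\[
H_m=\{(z,\bar t)\in A^q\times(A^3)^m:\ (z,\underbrace{\bar t,\dots,\bar t}_{M})\in\langle E_{mM}\rangle\}
\]
have disjunctive normal forms computable in time polynomial in $m$.
\end{lemma}
\begin{proof}
Let $z\in A^q$, $J\subseteq A$ and $Z\subseteq A^3$. Call $(z,J,Z)$ a \emph{pattern} if, for some $r\ge1$, a term operation with image $J$ maps some tuples of $E_r$ to a tuple $(z,t_1,\dots,t_r)$ with $\{t_1,\dots,t_r\}=Z$. There are finitely many patterns. Choose $M$ so that each has a witness with $r\le M$. We claim that $(z,t_1,\dots,t_m)\in H_m$ if and only if
\[
Z\subseteq\{t_1,\dots,t_m\}\subseteq J^3\quad\text{for some pattern }(z,J,Z).
\]

The forward direction follows by taking a term operation that witnesses membership. Conversely, let $f$ witness the pattern with $r\le M$. Its $r$ output triples can be placed at distinct positions of $(\bar t,\dots,\bar t)$. Every entry at the remaining positions lies in the image of $f$, so we can extend the argument tuples there by choosing preimages. Each argument tuple keeps its constant triple, and so belongs to $E_{mM}$. This proves the claim.

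Now use one disjunct for each pattern and each choice of positions for the members of $Z$. It fixes $z$, fixes the triples at these positions, and says that every entry of every triple differs from every element of $A\setminus J$. There are $O(m^{q^3})$ disjuncts, each with $O(m)$ literals.
\end{proof}

\begin{proposition}
If $\A$ is not switchable, then $\QCSP(\Inv(\A))$ is co-NP-hard, already for the sentences described in Theorem~\ref{thm:all}.
\end{proposition}
\begin{proof}
Given a $3$-uniform hypergraph, regard its vertices as variables and its edges as triples $t_1,\dots,t_m$. Add a tuple $z$ of $q$ new variables, and take the universal closure of $H_m(z,t_1,\dots,t_m)$. If the hypergraph is not $q$-colourable, every assignment lands in $E_m\subseteq H_m$, so the sentence is true. If it is $2$-colourable, colour it with the elements $a,b$ of Lemma~\ref{lem:pair} and put $z=e$. This falsifies the atom. Now apply Theorem~\ref{thm:drs} and Lemma~\ref{lem:dnf}.
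\end{proof}

\section{Finite languages}

Fix an admissible $h$. We first describe licences as derivations in a finite system of rules, and then turn the rules into relations.

\subsection{Labels and licences}

\paragraph{The machine.}
We use one deterministic one-tape Turing machine, independent of $h$. Its state is written into the scanned cell, so a configuration is a word over a finite alphabet $\Delta$. The head moves at every step, so a step applies an \emph{instruction} $st\to s't'$ to two adjacent letters. Some letters are \emph{halting}. Until one appears, exactly one instruction applies, at exactly one place. Some instructions are designated as \emph{ticks}.

Let $w=w_1\cdots w_k\in\Delta^k$ encode the transducer for $h$, with the head on the first letter. For $d>k$, the \emph{initial configuration of length $d$} is $w\,\square^{d-k-1}\!\dashv$, where $\square$ is blank and $\dashv$ marks the end. Staying within these $d$ cells, the machine measures $d$, simulates the transducer on $1^d$, and writes $h(d)$ in binary on a separate track. It then counts down to zero, ticking once per unit, and halts. If it runs out of room before the countdown, it halts without ticking. The simulation needs $O(\log d)$ cells, and the output fits at two bits per cell. Therefore:
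\begin{itemize}
\item[(M)] From the initial configuration of length $d$, the machine halts after at most $h(d)$ ticks. For all large $d$ it makes exactly $h(d)$ ticks.
\end{itemize}

\paragraph{Labels.}
A \emph{colour} is a pair $(s,j)\in\Delta\times\{0,1\}$, with \emph{letter} $s$ and \emph{tag} $j$. Consider the three sorts
\[
I=\{0,1,\sharp\},\qquad B=\{0,1\},\qquad C=(\Delta\times\{0,1\})\cup\{\varepsilon\}.
\]
We write $\emptyset$ for $0\in B$, and use the following \emph{label operations}.
\begin{itemize}
\item For $x\in I$, the value $\{x\}\in B$ is $1$ exactly when $x=\sharp$.
\item For $W,W'\in B$, the value $W\cup W'$ is their maximum.
\item For $W\in B$ and a tag $j$, the value $[W]_j\in C$ is $(\square,j)$ if $W=1$, and $\varepsilon$ otherwise.
\item For $c,c'\in C$, the concatenation $cc'$ is $c$ if $c\neq\varepsilon$, and $c'$ otherwise.
\item For $c\in C$ and $s\in\Delta$, we obtain $c^s$ by changing the letter of $c$ to $s$; also $\varepsilon^s=\varepsilon$.
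\end{itemize}
Concatenation is associative with unit $\varepsilon$, and $(cc')^s=c^sc'^s$.

Let $X$ be a finite set of variables of sort $I$. A \emph{label} over $X$ is a function on $I^X$ defined by a term in these operations, with arbitrary constants allowed. We stress that labels are compared as functions. A label of sort $I$ is a variable or a constant. A label of sort $B$ or $C$ depends only on the set $M\subseteq X$ of \emph{marked} variables, those with value $\sharp$, and we also write it as a function of $M$.

A label of sort $B$ is called a \emph{set label}. Either it is the constant $1$, or it tests whether $M$ meets a fixed subset of $X$, with which we identify it. A label of sort $C$ is called a \emph{list}. Every list is a concatenation of \emph{blocks} $[W]_j^s$, where $W$ is a set label. Its value is the colour $(s,j)$ of the first block whose set label evaluates to $1$, or $\varepsilon$ if there is none.

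\paragraph{The rules.}
Below, $x$ has sort $I$, the variables $U,T,W,W_i$ have sort $B$, and $c,l,r$ have sort $C$. A \emph{cell} $z_i$ abbreviates $[W_i]_{j_i}$, and there is a rule for every choice of the tags $j_i$. The word \Restarts\ stands for the premises $\Start(U,c_i^\square)$, one for each cell $z_i$ in the head. Here $c_i$ is the list in the head with that cell left out.
\begin{align}
\Lic(U)&\leftarrow\Split(U,U,[U]_0)\label{r:lic}\\
\Split(U,W_1\cup W_2,c)&\leftarrow\textstyle\bigwedge_{i\in\{1,2\},\,j\in\{0,1\}}\Split(U,W_i,[W_i]_j\,c)\label{r:split}\\
\Split(U,\{x\},c)&\leftarrow\Start(U,c)\label{r:leaf}\\
\Start(U,z_1\cdots z_i)&\leftarrow\text{true}\qquad(0\le i\le k)\label{r:short}\\
\Start(U,z_1\cdots z_k\,r\,z_{k+1})&\leftarrow\Run(U,\emptyset,z_1^{w_1}\cdots z_k^{w_k}\,r^\square z_{k+1}^{\dashv})\wedge\Restarts\label{r:init}\\
\Run(U,T,l\,z_1^sz_2^t\,r)&\leftarrow\Run(U,T,l\,z_1^{s'}z_2^{t'}r)\wedge\Restarts\label{r:step}\\
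\Run(U,T,l\,z_1^sz_2^t\,r)&\leftarrow\Pay(U,T,l\,z_1^{s'}z_2^{t'}r,U)\wedge\Restarts\label{r:tick}\\
\Run(U,T,l\,z_1^s\,r)&\leftarrow\Restarts\label{r:halt}\\
\Pay(U,T,c,W\cup\{x\})&\leftarrow\Pay(U,T,c,W)\wedge\Run(U,T\cup\{x\},c)\label{r:pay}\\
\Pay(U,T,c,\emptyset)&\leftarrow\text{true}\label{r:paid}
\end{align}
Rule \eqref{r:tick} is present for each tick $st\to s't'$, rule \eqref{r:step} for each other instruction, and rule \eqref{r:halt} for each halting letter $s$.

A \emph{fact} is one of the five predicates applied to labels of the appropriate sorts. A \emph{rule instance} is obtained by substituting labels for the variables of a rule. A \emph{derivation} over $X$ is a finite sequence of facts. Each must either have only constant labels, or be the head of a rule instance whose premises occur earlier. A \emph{licence} for $U\subseteq X$ is a derivation containing $\Lic(U)$. The following is proved in Appendix~A.

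\begin{theorem}\label{thm:cost}
Let $U\subseteq X$ and $N=|U|$.
\begin{itemize}
\item[(a)] A licence for $U$, with its rule instances written out using terms, can be computed in time polynomial in $N$ and $\pi_h(N)$.
\item[(b)] There is $N_0$, depending only on $w$, such that every licence for $U$ has at least $\pi_h(N)$ facts when $N\ge N_0$.
\end{itemize}
\end{theorem}

\subsection{The languages}

To $I,B,C$ we add one sort for each predicate, namely the product of the sorts of its arguments. We also add two copies $F,F'$ of $\{0,1\}^3$, and a sort $Y=\{\mathsf t,\mathsf f,\bot\}$ that is needed only in Appendix~B. Let $D$ be the disjoint union of all the sorts and one further element $*$. This set does not depend on $h$.

A \emph{gate} is a map $g:S_1\times\dots\times S_r\to S$ between sorts, together with a possibly empty set of equations on its arguments, its \emph{guard}. We use these gates.
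\begin{itemize}
\item Each label operation is a gate with empty guard.
\item Each rule gives a \emph{rule gate}. Its arguments are the variables of the rule and one further argument for each premise, of the sort of that premise's predicate. The guard says that each further argument equals the tuple of terms in its premise. The output is the tuple of terms in the head, in the sort of the head's predicate.
\item The \emph{clause gate} $F\times I^3\to F$ has empty guard. It sends $((u,v_0,v_1),x,y,z)$ to
\[
\bigl(u\cup\{x\}\cup\{y\}\cup\{z\},\ \ v_0\vee(x=y=z=0),\ \ v_1\vee(x=y=z=1)\bigr).
\]
\item The \emph{licence gate} takes $(u,v_0,v_1)\in F$ and an element $u'$ of the sort of $\Lic$. Its guard is $u=u'$, and its output is $(u,v_0,v_1)\in F'$.
\end{itemize}
The relation $R_g$ of a gate consists of the tuples $(a_1,\dots,a_r,a)\in D^{r+1}$ such that
\begin{itemize}
\item[(i)] every entry whose position has a sort $S'\neq I$ lies in $S'\cup\{*\}$; and
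\item[(ii)] if $a_i\in S_i$ for all $i$, then the guard holds and $a=g(a_1,\dots,a_r)$.
\end{itemize}
The language $\B_h$ consists of these relations, all constants, the unary relation $F'\cup\{*\}$, and the unary relation
\[
\Test=(F'\cup\{*\})\setminus\{(0,0,0)\}.
\]
Note that no gate has output sort $I$ or $Y$.

\subsection{Evaluating a sentence}\label{sec:eval}

Let $\Phi$ be any sentence over $\B_h$. First consider the classes of variables generated by its equality atoms. If a universal variable is not the first quantified in its class, then $\Phi$ is false. Otherwise, replace each variable by the first in its class and discard the equalities. Next, every position of a relation, other than a gate argument of sort $I$, excludes some element of $D$. If a universal variable occurs in such a position, then $\Phi$ is false. So assume that the set $X$ of universal variables is used only in gate arguments of sort $I$.

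We now declare some variables \emph{determined}, giving each a sort and a function $G_y$ from $I^X$ to that sort. A universal variable has sort $I$, and its function is the projection. Then apply the following, in any order and for as long as possible, to variables $y$ that are not yet determined.
\begin{itemize}
\item If there is a constant atom $y=a$ with $a\ne*$, give $y$ the sort of $a$ and put $G_y\equiv a$.
\item Call an atom $R_g(y_1,\dots,y_r,y)$ \emph{active} once every $y_i$ is determined with the sort that $g$ requires. If there is such an atom, give $y$ the output sort of $g$ and put $G_y=g(G_{y_1},\dots,G_{y_r})$, ignoring the guard.
\end{itemize}
Finally, put $G_y\equiv*$ for every remaining variable.

\begin{lemma}\label{lem:canon}
The sentence $\Phi$ is true if and only if
\begin{itemize}
\item[(A)] for each existential $y$, the function $G_y$ depends only on variables quantified before $y$; and
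\item[(B)] for each $p\in I^X$, the assignment $y\mapsto G_y(p)$ satisfies every atom.
\end{itemize}
Moreover, on a play $p\in I^X$, every winning strategy gives each determined $y$ the value $G_y(p)$.
\end{lemma}
\begin{proof}
The last assertion follows from (ii), by induction on the order of determination. If $\Phi$ is true, it gives (A). For (B), take the assignment produced by a winning strategy on $p$ and change every undetermined variable to $*$. Unary atoms remain true, because the only constant atom that can contain an undetermined $y$ is $y=*$. Condition (i) also remains true. If the hypothesis of (ii) holds after the change, then the atom is active, so none of its variables was changed.

Conversely, assume (A) and (B). From a play in $D^X$ obtain $p\in I^X$ by replacing every value outside $I$ by $0$. Let Existential answer with the values $G_y(p)$, as (A) allows; we call this the \emph{canonical strategy}. The resulting assignment differs from that of (B) only at universal variables with values outside $I$. Such a value does not affect (i), and makes (ii) vacuous in every atom where it occurs.
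\end{proof}

Call an atom $\Test(y)$ \emph{critical} if $y$ was determined by a licence gate.

\begin{lemma}\label{lem:check}
Condition (A), and condition (B) for the non-critical atoms, can be decided in polynomial time.
\end{lemma}
\begin{proof}
Each $G_y$ takes values in a single sort or is constantly $*$. Conditions on sorts can thus be checked by inspection, and inactive gate atoms impose nothing else. Existential variables of sort $I$ or $Y$ have constant functions. So do variables of sort $F'$ that occur in non-critical $\Test$ atoms.

For a determined variable of any sort other than $I$ and $Y$, each coordinate of its function is of one of four kinds. It is a set label, or a list, or, for $b=0$ or for $b=1$, a disjunction of conjunctions of at most three conditions $x=b$. Constant functions are included. What remains of (B) concerns constant atoms and the guards and outputs of active gates. These are identities between functions of the same kind. So is (A), which says that a function is unchanged when the later variables are replaced by $0$.

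We claim that two different functions of the same kind differ on a play that is constant outside some three variables. Start from any play on which they differ. For set labels and lists, each of the two values is witnessed by at most one marked variable. Keep these marked and set all other variables to $0$; neither value changes. For the disjunctions, keep the variables of one true conjunction and set all others to $\sharp$; the false disjunction stays false. This proves the claim.

There are polynomially many such plays, and on each we can evaluate all the functions in the order of determination.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pad}]
Let $(\varphi,1^n)$ be given, with variable set $U$ of size $N$. If $n<\pi_h(N)$, output a false sentence. Otherwise compute a licence for $U$ by Theorem~\ref{thm:cost}(a). Quantify $U$ universally. After it, introduce an existential variable for each subterm and each fact of the licence, with the constant or gate atom that defines it. Pass the constant $(0,0,0)\in F$ through one clause gate for each clause of $\varphi$. Feed the result and the variable for $\Lic(U)$ to a licence gate with output $o$, and add the atom $\Test(o)$.

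Condition (A) holds, and so does (B) for every atom except possibly the last. Also, $G_o(p)=(0,0,0)$ exactly when $p$ is Boolean on $U$ and satisfies $\varphi$. By Lemma~\ref{lem:canon}, the sentence is true exactly when $\varphi$ is unsatisfiable.

Conversely, let $\Phi$ be given. Reject if the preprocessing or a check of Lemma~\ref{lem:check} fails. Otherwise, list the functions of the determined variables of the five predicate sorts, in the order of determination. Each is constant or is the output of a rule gate whose guard holds identically. Hence this list is a derivation over $X$, with at most $|\Phi|$ facts.

Consider a critical atom $\Test(y)$. The first argument of the licence gate that determined $y$ was itself determined by a chain of clause gates starting from a constant. The arguments of sort $I$ along this chain are universal variables or have constant functions. If the initial constant is not $(0,0,0)$, or one of these arguments is constantly $\sharp$, then (B) holds for $\Test(y)$. Otherwise the chain describes a 3NAESAT instance $\varphi_y$ on some set $U\subseteq X$, and (B) holds for $\Test(y)$ exactly when $\varphi_y$ is unsatisfiable.

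In the latter case, the guard of the licence gate shows that our derivation contains $\Lic(U)$. Theorem~\ref{thm:cost}(b) gives $\pi_h(|U|)\le n$ for $n=|\Phi|+2^{N_0}$. Thus $\Phi$ is true exactly when all the pairs $(\varphi_y,1^n)$ belong to $\Pad_h$.
\end{proof}

\subsection{Diagonalisation}

Let $L$ be a decidable problem whose instances $\xi$ have a polynomial-time computable parameter $N(\xi)\le|\xi|$. Put
\[
L_h=\{(\xi,1^n):\xi\in L\text{ and }n\ge\pi_h(N(\xi))\}.
\]
The problems $\Pad_h$ have this form. If $h'\ge h$, then $L_{h'}$ many-one reduces to $L_h$.

\begin{lemma}\label{lem:ladner}
Let $\mathcal C$ be P, NP or $\ThetaTwo$, and let $\preceq$ be Turing or conjunctive reducibility. Let $K$ be decidable, with $K\not\preceq L_g$ whenever $g$ is admissible and $g(d)=2^d$ for all large $d$. If $h$ is admissible and $L_h\notin\mathcal C$, then there is an admissible $h'\ge h$ with $L_{h'}\notin\mathcal C$ and $K\not\preceq L_{h'}$.
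\end{lemma}
\begin{proof}
Enumerate clocked machines for $\mathcal C$ and clocked reductions. Requirement $2i$ says that the $i$th machine does not decide $L_{h'}$. Requirement $2i+1$ says that the $i$th reduction does not reduce $K$ to $L_{h'}$. Let $\mathcal S$ be an oracle machine that takes the requirements in order and, for each, searches through all inputs until it finds a witness. It obtains $h'(d)$ by writing $1^d$ on its query tape.

Call $d$ \emph{fast} if, after $\lfloor\log(d+1)\rfloor$ steps, $\mathcal S$ is working on an odd requirement. Let $g(d)=2^{d'}$ for the largest fast $d'\le d$, with $g(d)=0$ if there is none, and put $h'=\max(h,g)$. This is not circular, because a query about $d$ is answered only after $d$ steps have been made. To compute $g(d)$, simulate $\lfloor\log(d+1)\rfloor$ steps of $\mathcal S$ and record the parity of the requirement at each. This record, together with the transducer for $h$, answers the queries that arise. The space used is $O(\log d)$, so $h'$ is admissible.

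Suppose $\mathcal S$ stays forever on an even requirement. Then $g$ is bounded by some $b$, and $\pi_{h'}(N)\le\pi_h(N)+(N+1)^b$. So $L_h$ many-one reduces to $L_{h'}$, whence $L_{h'}\notin\mathcal C$ and the search must succeed. Suppose instead that $\mathcal S$ stays forever on an odd requirement. Then $h'(d)=2^d$ for all large $d$, and again the search must succeed. Both cases are contradictory, so every requirement is met.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)--(c)]
By Theorem~\ref{thm:pad}, $\QCSP(\B_h)$ is in co-NP, is Turing equivalent to $\Pad_h$, and is in NP exactly when $\Pad_h$ is. Recall that $\Pad_0$ is co-NP-complete, and that $\Pad_g$ is in P if $g(d)=2^d$ for all large $d$.

For (a), apply Lemma~\ref{lem:ladner} with $h=0$, $\mathcal C=\mathrm{NP}$, $K=\Pad_0$ and Turing reducibility.

For (b), start from $h_0=0$. Obtain $h_{i+1}$ from $h_i$ by the lemma, with $\mathcal C=\mathrm P$, $K=\Pad_{h_i}$ and Turing reducibility. The problems $\Pad_{h_i}$ lie outside P and have strictly decreasing degrees, beginning with that of the NP-complete problems. Take the languages $\B_{h_i}$ for $i\ge1$.

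For (c), put $h(d)=2^d$ if the given machine halts within $\lfloor\log(d+1)\rfloor$ steps, and $h(d)=0$ otherwise. Take $\B_h$.
\end{proof}

\section{A second-level vignette}

The same licences can ration the universal variables of a $\PiTwo$-complete problem. An instance of $\Pad^+_h$ is a triple $(\varphi,\psi,1^n)$. Here $\varphi$ is a 3NAESAT instance with $N$ variables, and $\psi$ is a propositional formula in these and any further variables. It is a yes-instance if $n\ge\pi_h(N)$ and, for every solution $p$ of $\varphi$, some solution of $\psi$ has the value $1$ wherever $p$ does. We prove the following in Appendix~B.

\begin{theorem}\label{thm:plus}
For every admissible $h$ there is a finite language $\B_h^+\supseteq\B_h$ on $D$ such that $\Pad_h^+$ many-one reduces to $\QCSP(\B_h^+)$, and $\QCSP(\B_h^+)$ conjunctively reduces to $\Pad^+_h$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
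The problem $\Pad_0^+$ is $\PiTwo$-hard. Indeed, given $\forall\bar x\exists\bar y\,\theta$, take $\varphi=\bigwedge_i\mathrm{NAE}(x_i,x_i,x_i')$ and $\psi=\theta\wedge\bigwedge_i(x_i\ne x'_i)$. By our assumption, $\Pad_0^+\notin\ThetaTwo$ and NP $\ne$ co-NP. If $g(d)=2^d$ for all large $d$, then $\Pad_g^+$ is in NP, since there is time to guess a solution of $\psi$ for every $p$. So $\Pad_0$ does not conjunctively reduce to it. Apply Lemma~\ref{lem:ladner} to the problems $\Pad^+$, with $h=0$, $\mathcal C=\ThetaTwo$, $K=\Pad_0$ and conjunctive reducibility. By Theorem~\ref{thm:plus}, the language $\B^+_{h'}$ is as required.
\end{proof}

One of the six dichotomies does hold. It follows by combining Theorem~\ref{thm:zhuk} with a device of \cite{ZhukPGP} for doing without constants.

\begin{proposition}\label{prop:q4}
For every finite language $\B$, the problem $\QCSP(\B)$ is NP-hard or in co-NP.
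\end{proposition}
\begin{proof}
Let the domain be $A=\{1,\dots,q\}$, and suppose $\QCSP(\B)$ is not NP-hard. Consider sentences of the form $\forall z_1\cdots\forall z_q\exists\bar y\,\Psi$. Their Skolem functions $A^q\to A$ are elements of a fixed finite power of $\B$. Evaluating such sentences is therefore polynomially equivalent to the CSP of that power, expanded by constants for the $q$ projections. This CSP is not NP-hard, so it is in P by \cite{Bulatov,ZhukCSP}.

Now let $\Phi=\exists y_0\forall x_1\exists y_1\cdots\forall x_n\exists y_n\,\Psi$, adding dummy variables if necessary. For $S\subseteq A^n$, form a sentence $\Phi_S$ of the special form above. It has one copy of $\Psi$ for each $s\in S$, in which $x_i$ is replaced by $z_{s_i}$ and $y_i$ by an existential variable $y_i^{s_1\cdots s_i}$. If $\Phi$ is true, so is every $\Phi_S$: follow a winning strategy along the plays $(z_{s_1},\dots,z_{s_n})$. If $\Phi$ is false, Theorem~\ref{thm:zhuk} gives a set $S$ of polynomial size for which $\Phi_S$ fails at $(z_1,\dots,z_q)=(1,\dots,q)$. This set is a certificate that can be checked in polynomial time.
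\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
Proposition~\ref{prop:q4} is (Q4). Under their respective assumptions, parts (a) and (b) of Theorem~\ref{thm:main} refute (Q5) and (Q6), and part (d) refutes (Q1)--(Q3). For the converses, every finite-language QCSP is Pspace-hard or in $\PiTwo$ by Theorem~\ref{thm:zhuk}. The class $\PiTwo$ equals NP if NP $=$ co-NP, and equals P if P $=$ NP.
\end{proof}

\section{Discussion}

The dichotomy between NP and co-NP-hardness holds for $\Inv(\A)$ over every finite algebra, because the relations that cause hardness have short formulas. A finite language must build such relations from small pieces, and Theorem~\ref{thm:pad} shows that the price of doing so can be programmed. If P $\ne$ NP, it follows that no decidable criterion, algebraic or otherwise, describes the tractable finite-language QCSPs on $D$.

Our set $D$ is large, since it accommodates a universal Turing machine. With constants, three elements are too few by \cite{Monsters}, and we do not know the least size that suffices. We also leave open whether the co-NP-hard problems $\QCSP(\Inv(\A))$ fall into finitely many degrees.

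\section*{Appendix A: The cost of a licence}

We prove Theorem~\ref{thm:cost}. The fact $\Lic(\emptyset)$ is constant, so assume $N\ge1$ and put $d=\lceil\log N\rceil+1$.

\subsection*{The upper bound}

Halve $U$ repeatedly, to obtain a binary tree of subsets with singleton leaves and depth at most $d-1$. Work backwards from $\Lic(U)$, using \eqref{r:lic}, then \eqref{r:split} at inner nodes and \eqref{r:leaf} at leaves. This uses $O(4^d)$ facts and leaves facts $\Start(U,c)$ to be derived. Each such $c$ belongs to the family $\mathcal L$ of sequences of cells whose sets form a subsequence of a branch, read from leaf to root, with arbitrary tags. The family $\mathcal L$ has at most $N3^d$ members and is closed under deleting cells.

We derive $\Start(U,c)$ for every $c\in\mathcal L$, in order of increasing length $i$. If $i\le k$, use \eqref{r:short}. Otherwise consider the run from the initial configuration of length $i$. By (M) it halts, so it has at most $|\Delta|^d$ configurations, and it makes at most $h(i)\le h(d)$ ticks. For a configuration $\kappa$, let $c_\kappa$ be $c$ with the letters of $\kappa$ written on its cells.

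Go through the run backwards. For a configuration $\kappa$ reached after $\tau$ ticks, derive $\Run(U,T,c_\kappa)$ for every $T\subseteq U$ with $|T|\le\tau$. At the last configuration use \eqref{r:halt}, and at an ordinary step use \eqref{r:step}. At a tick use \eqref{r:paid}, then \eqref{r:pay} once for each element of $U$, and then \eqref{r:tick}. Every restart premise concerns a shorter member of $\mathcal L$ and so is already available. Finally, \eqref{r:init} gives $\Start(U,c)$.

Altogether there are $O(4^d+N3^d\,|\Delta|^d\,N\,\pi_h(N))=N^{O(1)}\pi_h(N)$ facts, each written with terms of size polynomial in $N$. This proves (a).

\subsection*{The lower bound}

An arbitrary licence may cut a list into blocks in unintended ways. We first identify the part of a list that every such cutting respects.

A word $b_1\cdots b_n$ of colours is \emph{alternating} if neighbouring tags differ. A list $c$ \emph{spells} this word on distinct variables $x_1,\dots,x_n$ if
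\[
c(\emptyset)=\varepsilon,\qquad c(\{x_i\})=b_i\ \ (i\le n),\qquad c(\{x_i,x_{i+1}\})=b_i\ \ (i<n).
\]
Only alternating words will be spelled. Note that spelling is a property of $c$ as a function.

\begin{lemma}\label{lem:spell}
Write $c$ in any way as a concatenation of blocks. Then $c$ spells the alternating word $b_1\cdots b_n$ on $x_1,\dots,x_n$ if and only if the following hold. No block has the constant set label $1$; each $x_i$ lies in some block, and the first such block has colour $b_i$; and these $n$ blocks occur at strictly increasing positions.
\end{lemma}
\begin{proof}
The first two conditions restate $c(\emptyset)=\varepsilon$ and $c(\{x_i\})=b_i$. Given these, and since $b_i\ne b_{i+1}$, we have $c(\{x_i,x_{i+1}\})=b_i$ exactly when the first block containing $x_i$ precedes the first block containing $x_{i+1}$.
\end{proof}

Call those $n$ blocks \emph{real} and the others \emph{ghosts}. By the lemma, deleting a ghost preserves the word that is spelled. Changing letters of blocks changes that word at the corresponding real blocks and leaves it alternating.

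Choose $N_0$ so that $N\ge N_0$ implies that $d>k$ and that the run of length-$d$ configurations in (M) has exactly $h(d)$ ticks. Fix a licence for $U$ with $N\ge N_0$. Every fact with first label $U$ is non-constant, so it is the head of a rule instance with earlier premises. These premises again have first label $U$.

\paragraph{Step 1: some fact $\Start(U,c)$ has a list spelling a word of length $d$.}
We walk backwards through facts $\Split(U,W,c)$, keeping the following invariant for some $n\ge0$. The label $W$ is a subset of $U$ with $|W|\ge N/2^n$. There are distinct $x_1,\dots,x_n\notin W$ and an alternating word $b_0\cdots b_n$, with all letters $\square$, that $c$ spells on $x,x_1,\dots,x_n$ for every $x\in W$. Rule \eqref{r:lic} provides such a fact with $n=0$.

Suppose the current fact comes from \eqref{r:split}. Then $W_1$ and $W_2$ are subsets with union $W$. Let $W_i$ be the larger. If $W_i=W$, pass to the premise for $W_i$ whose new block has the tag of $b_0$; the invariant is unchanged. Otherwise pick $x_0\in W\setminus W_i$, and pass to the premise for $W_i$ whose new block has the other tag. Let $b$ be the colour of that block. For each $x\in W_i$, the new list spells $b\,b_0\cdots b_n$ on $x,x_0,x_1,\dots,x_n$. As $|W_i|\ge|W|/2$, the invariant holds with $n+1$.

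Each move leads to an earlier fact, so we eventually reach one that comes from \eqref{r:leaf}. There $|W|=1$, and so $n+1\ge d$. Its premise is the required fact, once the word is truncated to length $d$.

\paragraph{Step 2: before the earliest such fact, no cell is a ghost.}
Let $\mathfrak s$ be the earliest fact $\Start(U,c)$ whose list spells some word of length $d$, say on $x_1,\dots,x_d$. Consider a fact, no later than $\mathfrak s$, whose first label is $U$ and whose list spells a word on $x_1,\dots,x_d$. Suppose it comes from one of \eqref{r:init}--\eqref{r:halt}. Expand the lists substituted for $l$ and $r$ into blocks, so that the list in the head becomes a concatenation of blocks.

Every cell $z_i$ displayed in the head is then real. For if it were a ghost, the list in its restart premise would still spell a word of length $d$. That premise precedes $\mathfrak s$, contrary to the choice of $\mathfrak s$.

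\paragraph{Step 3: the licence follows the run.}
Say that a list \emph{carries} a configuration $\kappa$ if it spells, on $x_1,\dots,x_d$, a word with letters $\kappa$. We claim the following for each configuration $\kappa$ of the run from the initial configuration of length $d$. If $\kappa$ is reached after $\tau$ ticks, then for all $u_1,\dots,u_\tau\in U$, not necessarily distinct, some fact
\[
\Run(U,\{u_1,\dots,u_\tau\},c),\qquad\text{with $c$ carrying $\kappa$,}
\]
precedes $\mathfrak s$.

Since $d>k$, Lemma~\ref{lem:spell} shows that $\mathfrak s$ does not come from \eqref{r:short}. So it comes from \eqref{r:init}. By Step~2, the cells $z_1,\dots,z_k$ are the first $k$ real blocks, and $z_{k+1}$ is the last. Hence the $\Run$ premise has a list carrying the initial configuration. This starts the induction.

Now take a fact $\Run(U,T,c)$ as in the claim, with $\kappa$ not halting. By Step~2 it cannot come from \eqref{r:halt}, so it comes from \eqref{r:step} or \eqref{r:tick}. The two displayed cells are real and adjacent, so they hold adjacent letters of $\kappa$. The rule therefore performs the next step of the machine, and its new list $c'$ carries the next configuration. If that step is not a tick, the premise $\Run(U,T,c')$ is what we need.

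If it is a tick, we have the premise $\Pay(U,T,c',U)$. Follow the $\Pay$ premises backwards through \eqref{r:pay} until \eqref{r:paid} is reached. The last label goes from $U$ to $\emptyset$, losing at each step at most the variable substituted for $x$. So every $u\in U$ is substituted for $x$ at some step, and that step supplies $\Run(U,T\cup\{u\},c')$. This proves the claim.

The run has $h(d)$ ticks. Thus every subset of $U$ of size at most $h(d)$ is the second label of some $\Run$ fact. Different subsets are different labels, so the licence has at least $\pi_h(N)$ facts. This proves (b). \qed

\section*{Appendix B: A second-level vignette}

We prove Theorem~\ref{thm:plus}. Obtain $\B_h^+$ by adding to $\B_h$ the relations
\begin{align*}
\One&=\{(\mathsf t,\mathsf f,\mathsf f),(\mathsf f,\mathsf t,\mathsf f),(\mathsf f,\mathsf f,\mathsf t),(\bot,\bot,\bot)\},\\
\Imp&=\{(x,y)\in D\times Y:\ x=1\to y\ne\mathsf f\},\\
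\Act&=\{(v,y)\in(F'\cup\{*\})\times Y:\ v=(0,0,0)\to y\ne\bot\},
\end{align*}
where $1$ is the element of $I$.

\paragraph{Preprocessing.}
Let $\Phi$ be a sentence over $\B_h^+$, with equalities removed as before. A \emph{$Y$-variable} is one that occurs in $\One$, or in the second position of $\Imp$ or $\Act$. If a $Y$-variable is universal, then $\Phi$ is false. In a gate argument of sort $I$, or in the first position of $\Imp$, a value from $Y$ behaves like $*$. So replace any such occurrence of a $Y$-variable by a new existential variable constrained to equal $*$. Any other occurrence outside the positions of sort $Y$ makes $\Phi$ false, unless it is in a constant atom naming an element of $Y$.

Form a sentence $\Phi_0$ over $\B_h$ as follows. Replace each atom $\Act(v,y)$ by $v\in F'\cup\{*\}$, and then delete the $Y$-variables and their atoms. If $\Phi$ is true, so is $\Phi_0$. Take the functions $G_v$ for $\Phi_0$ from Section~\ref{sec:eval}.

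Divide the $Y$-variables into the components connected by $\One$ atoms. Let $y_Z$ be the first-quantified variable of a component $Z$. A play $p\in I^X$ \emph{wakes} $Z$ if some $y\in Z$ has a constant atom $y=\mathsf t$ or $y=\mathsf f$, or an atom $\Act(v,y)$ with $G_v(p)=(0,0,0)$. Let $p^Z$ be $p$ with every variable after $y_Z$ changed to $1$. Let $\psi_Z(p)$ be the system over $\{\mathsf t,\mathsf f\}$ consisting of the $\One$ atoms and constant atoms of $Z$, together with $y=\mathsf t$ for each atom $\Imp(x,y)$ with $y\in Z$ and $G_x(p)=1$. An atom $y=\bot$ makes this system unsatisfiable.

\begin{lemma}\label{lem:wake}
The sentence $\Phi$ is true if and only if $\Phi_0$ is true and $\psi_Z(p^Z)$ is satisfiable whenever $p$ wakes $Z$.
\end{lemma}
\begin{proof}
Take a winning strategy for $\Phi$. By Lemma~\ref{lem:canon}, it follows the functions $G_v$ at determined variables. If $p$ wakes $Z$, then on $p$ the strategy gives some member of $Z$ a value other than $\bot$. By connectivity it does so for $y_Z$. It makes the same move at $y_Z$ on the play $p^Z$. On that play, therefore, all of $Z$ avoids $\bot$, and its values solve $\psi_Z(p^Z)$.

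Conversely, let Existential follow the canonical strategy for $\Phi_0$, reading values outside $I$ as $0$. At $y_Z$, she asks whether some continuation $p\in I^X$ of the play so far wakes $Z$. If none does, she gives all of $Z$ the value $\bot$, which satisfies its atoms. If one does, she uses a fixed solution of $\psi_Z(p^Z)$ on $Z$. This satisfies the $\One$, $\Act$ and constant atoms. It satisfies the $\Imp$ atoms whatever Universal does next, since existential variables of sort $I$ have constant functions and $p^Z$ gives every later universal variable the value $1$.
\end{proof}

\paragraph{Reduction to $\Pad^+_h$.}
Apply the reduction of Theorem~\ref{thm:pad} to $\Phi_0$, turning its queries into queries to $\Pad^+_h$ by adding an unsatisfiable $\psi$. If that reduction does not reject outright, make one further query for each atom that can wake a component $Z$.

As in the proof of Theorem~\ref{thm:pad}, the plays on which this atom wakes $Z$ are no plays, or all plays, or those that solve a 3NAESAT instance $\varphi$ on a set $U$ with $\pi_h(|U|)\le n=|\Phi_0|+2^{N_0}$. The first case needs no query. In the second, take $\varphi$ and $U$ empty.

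Giving every universal variable outside $U$ the value $1$ only strengthens $\psi_Z(p^Z)$, so it suffices to consider such plays. Read $\mathsf t,\mathsf f$ as $1,0$. Let $\psi$ express the $\One$ atoms and constant atoms of $Z$, and treat each atom $\Imp(x,y)$ with $y\in Z$ as follows.
\begin{itemize}
\item If $x\in U$ and $x$ precedes $y_Z$, add the implication $x\to y$.
\item If $x$ is any other universal variable, or $G_x\equiv1$, add the unit clause $y$.
\item Otherwise add nothing.
\end{itemize}
The query $(\varphi,\psi,1^n)$ then expresses the condition of Lemma~\ref{lem:wake} for the plays in question.

\paragraph{Reduction from $\Pad^+_h$.}
Let $(\varphi,\psi,1^n)$ be given; we may assume $n\ge\pi_h(N)$. Build the sentence for $\varphi$ from the proof of Theorem~\ref{thm:pad}, omitting $\Test(o)$. By the usual gadgets \cite{Schaefer}, compute a positive $1$-in-$3$ instance whose solutions project onto exactly the solutions of $\psi$. For each of its variables $v$, add an existential variable $\hat v$ at the end of the prefix and the atom $\Act(o,\hat v)$. Express its clauses by $\One$, and add $\Imp(x,\hat x)$ for each variable $x$ of $\varphi$.

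Here $\Phi_0$ is true, $p^Z=p$ for every $Z$, and the plays waking any component are exactly the solutions of $\varphi$. By Lemma~\ref{lem:wake}, the sentence is true exactly when $(\varphi,\psi,1^n)\in\Pad_h^+$. \qed

\end{document}
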